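\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\OO}{\mathcal O}
\newcommand{\Tw}{\mathbb T}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}

\title{Jantzen middles and primitive ideals of basic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

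\begin{abstract}
We prove that all Jantzen middles in the BGG category $\OO$ of a basic Lie superalgebra are semisimple, for arbitrary complex highest weights. It follows that the inclusion order on the primitive spectrum is read off from the $\Ext^1$-quiver of $\OO$. We also show that derived Zuckerman functors send simple modules to semisimple modules, and that the $\Ext^1$-quiver of the integral blocks is a $W$-graph whose cells parametrize primitive ideals.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The basic Lie superalgebras are the part of Kac's classification \cite{Kac77} that lies closest to semisimple Lie algebras. With $\mathfrak{gl}(m|n)$ standing for type $A$, they are
\[
\mathfrak{gl}(m|n),\quad \mathfrak{osp}(m|2n),\quad D(2|1;\zeta),\quad G(3),\quad F(3|1).
\]
Two problems have guided their infinite-dimensional representation theory. One is to find the irreducible characters in the BGG category $\OO$. The other is to describe the primitive spectrum, that is, the annihilators of the simple modules together with their inclusions.

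\subsection{}
For a semisimple Lie algebra both problems are governed by Vogan's semisimplicity conjecture \cite{Vo79}, which is equivalent to the Kazhdan--Lusztig conjecture \cite{KL79}. In the form given in \cite{AS03}, it concerns the twisting functor $\Tw_s$ of a simple reflection $s$ and a simple module $L$. It says that the radical of $\Tw_sL$, called the \emph{Jantzen middle}, is semisimple. Together with \cite{Jo79,Vo80}, this identifies the inclusion order on primitive ideals with the left order of a $W$-graph.

\subsection{}
Musson \cite{Mu92} showed that every primitive ideal of a basic Lie superalgebra annihilates a simple module in $\OO$. Twisting functors in this setting were studied by Coulembier and Mazorchuk \cite{CM16}, and Coulembier \cite{Co16} proved that the composition factors of the modules $\Tw_sL$ generate the inclusion order. For $\mathfrak{gl}(m|n)$ he also proved that Jantzen middles are semisimple, using the solution of Brundan's conjecture \cite{CLW15}. This settled a conjecture of Coulembier and Musson \cite{CM18}, which describes the inclusion order by the $\Ext^1$-quiver.

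Chen, Cheng and Luo \cite{CCL20a} obtained the same conclusions for the non-integral blocks of $D(2|1;\zeta)$. The statement is not formal: it fails for the periplectic Lie superalgebra \cite{Ch23}. To our knowledge it has remained open in general for $\mathfrak{osp}(m|2n)$, $G(3)$, $F(3|1)$ and the integral blocks of $D(2|1;\zeta)$.

\subsection{}
The purpose of this paper is to settle the question for all basic Lie superalgebras and all weights. We prove that every Jantzen middle is semisimple, and that its multiplicities are dimensions of $\Ext^1$-groups (Corollary \ref{cor:middle}). We deduce the description of the primitive spectrum by the $\Ext^1$-quiver in full generality (Theorem \ref{thm:prim}).

The proof is uniform and uses no character formula. It applies to any symmetrizable contragredient Lie superalgebra and any integrable non-isotropic simple root (Theorem \ref{thm:main}). In particular it covers symmetrizable affine Lie superalgebras at every level, including the critical one.

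\subsection{}
Two further parts of the classical theory follow. The derived Zuckerman functors attached to any standard Levi subalgebra of $\g_{\bar0}$ send simple modules to semisimple modules (Theorem \ref{thm:zuck}). The $\Ext^1$-quiver of the integral blocks is a $W$-graph for the Weyl group of $\g_{\bar0}$ (Theorem \ref{thm:wgraph}), and its cells correspond to primitive ideals (Corollary \ref{cor:cells}).

\subsection{}
Our proof has two steps. The first supplies semisimple subquotients of dual Verma modules, namely the Jantzen layers. For Lie algebras these were treated by Beilinson and Bernstein \cite{BB93} through nearby cycles on the flag variety. We take nearby cycles on a configuration space instead, using the rational functions of Schechtman and Varchenko \cite{SV91}. The link between highest weight modules and sheaves on configuration spaces is developed in \cite{BFS98,KV06}. Our Proposition \ref{prop:lattice} is a variant of a result of Khoroshkin and Varchenko \cite{KV06}, for which we give a direct proof. Complex weights are handled by Kashiwara's conjecture on semisimple perverse sheaves, which is a theorem.

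\subsection{}
The second step passes from Jantzen layers to Jantzen middles. The idea of relating them goes back to Gabber and Joseph \cite{GJ81}, whose argument uses wall-crossing functors and a hereditary property of Jantzen filtrations. We use neither. We compare two deformed Verma modules inside a single twisted localization, in the sense of Mathieu \cite{Ma00}. A computation in $\mathfrak{sl}_2$ then embeds the Jantzen middle into a sum of three semisimple modules.

\subsection{}
Section \ref{sec:prel} fixes notation and states the results we quote. Section \ref{sec:layers} treats Jantzen layers, and Section \ref{sec:middle} proves the main theorem. Zuckerman functors and $W$-graphs are the subject of Section \ref{sec:zuck}, and primitive ideals that of Section \ref{sec:prim}.

\section{Preliminaries}\label{sec:prel}

The ground field is $\C$. We put $R=\C[[t]]$, $K=\C((t))$ and $R_n=R/t^nR$.

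\subsection{Contragredient Lie superalgebras}
Let $\h$ be a finite-dimensional space with a nondegenerate symmetric form $(\cdot,\cdot)$ on $\h^*$. Let $\alpha_1,\dots,\alpha_r\in\h^*$ be linearly independent, each declared even or odd. Define $h_i\in\h$ by $\la(h_i)=(\la,\alpha_i)$. Take the Lie superalgebra generated by the abelian algebra $\h$ and elements $e_i,f_i$, of weight $\pm\alpha_i$ and of the parity of $\alpha_i$, subject to $[e_i,f_j]=\delta_{ij}h_i$. Its quotient $\g=\n_-\oplus\h\oplus\n_+$ by the largest ideal meeting $\h$ trivially is a \emph{symmetrizable contragredient} Lie superalgebra. A basic Lie superalgebra is of this form for every choice of positive system; see \cite{Mu12}. Fix $\rho\in\h^*$ with $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$.

All $\g$-modules are weight modules. Parity extends to the root lattice, so such a module can be $\Z_2$-graded by its weights. We therefore ignore gradings and regard $U(\g)$ as an ordinary algebra. It has an anti-involution $\omega$ which fixes $\h$ and exchanges $e_i$ with $f_i$. It defines contravariant forms and the duality $M\mapsto M^\vee$. We write $M(\la)$ and $L(\la)$ for the Verma and the simple module of highest weight $\la$, without $\rho$-shift.

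\subsection{Jantzen layers}\label{sub:jantzen}
For $\la,y\in\h^*$ let $\bM$ be the Verma module over $R$ of highest weight $\la+ty$, with generator $v$. Let $\bN$ be its graded $R$-dual, with $(u\varphi)(m)=\varphi(\omega(u)m)$. The contravariant form with $\langle v,v\rangle=1$ gives a homomorphism $\bM\to\bN$, and $\bN/t\bN=M(\la)^\vee$. Define submodules of $M(\la)^\vee$ by $Y_{-1}=0$ and
\[
Y_i=Y_i(\la,y)=\{\varphi \bmod t\mid \varphi\in\bN,\ t^i\varphi\in\im(\bM\to\bN)\}\qquad(i\ge0).
\]
Then $Y_0=L(\la)$. The quotient $Y_i/Y_{i-1}$ is the $i$th layer of the Jantzen filtration of $M(\la)$. It carries a nondegenerate contravariant form induced by $t^{-i}\langle\cdot,\cdot\rangle$; see \cite[Chapter 5]{Ja79}.

We call $y$ \emph{positive} if $(y,\alpha_i)\in\Z_{>0}$ for all $i$. In this case $\bM_K=K\otimes_R\bM$ is simple. Indeed, by the action of the Casimir operator, a singular vector of weight $\la+ty-\beta$ forces $2(\la+ty+\rho,\beta)=(\beta,\beta)$. Hence $(y,\beta)=0$ and $\beta=0$.

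Whenever $\bM_K$ is simple we have $\bM\subset\bN\subset\bM_K$, and
\begin{equation}\label{eq:largest}
\text{$\bN$ is the largest $R\otimes U(\g)$-submodule of $\bM_K$ which meets $Kv$ in $Rv$.}
\end{equation}

\begin{lem}\label{lem:linear}
For every $y\in\h^*$ we have $Y_1(\la,y)\subset\sum_{y'\ \mathrm{positive}}Y_1(\la,y')$.
\end{lem}

\begin{proof}
Identify $\bM$ with $R\otimes U(\n_-)$. Then $Y_1(\la,y)/Y_0$ is the image of the map
\[
\Rad M(\la)\to M(\la)^\vee/Y_0,\qquad m\mapsto \tfrac{d}{dt}\big|_{t=0}\langle m,\cdot\rangle .
\]
This map depends linearly on the vector $((y,\alpha_i))_i$, and the vectors with positive integer entries span $\C^r$.
\end{proof}

\subsection{Jantzen middles}\label{sub:middle}
Let $\gamma$ be a simple root with $(\gamma,\gamma)\ne0$ such that $\ad e_\gamma$ and $\ad f_\gamma$ are locally nilpotent. If $\gamma$ is even, put $\alpha=\gamma$ and $f=f_\gamma$. If $\gamma$ is odd, put $\alpha=2\gamma$ and $f=f_\gamma^2$. Complete $f$ to an $\mathfrak{sl}_2$-triple $(e,\alpha^\vee,f)$, and let $s$ be the reflection in $\alpha$. The powers of $f$ form an Ore set, and $M_f$ denotes the localization of a module $M$.

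A module is \emph{$s$-finite} if $e$ and $f$ act locally nilpotently, and \emph{$s$-free} if $f$ acts injectively. A simple highest weight module $L=L(\la)$ is one or the other. If $L$ is $s$-free we put
\[
U_s(L)=\{m\in L_f/L\mid e^km=0\text{ for }k\gg0\}.
\]
This is the largest $s$-finite submodule of $L_f/L$. It is zero unless $\langle\la,\alpha^\vee\rangle\in\Z$.

Now let $\g$ be basic. Fix a Borel subalgebra of $\g_{\bar0}$, with simple roots $\Pi_{\bar0}$, and let $W$ be the Weyl group. The category $\OO$ depends only on this choice, and not on its extension to a Borel subalgebra of $\g$. For each $\alpha\in\Pi_{\bar0}$ there is an extension in which $\alpha$ or $\alpha/2$ is simple: define positivity by a regular dominant element very close to a generic point of the wall of $\alpha$. So the preceding definitions apply to every $\alpha\in\Pi_{\bar0}$.

The twisting functor $\Tw_s$ sends an $s$-free module $M$ to $M_f/M$, with the action twisted by an automorphism of $\g$ lifting $s$.

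\begin{lem}[{\cite[Theorem 5.12]{CM16}, \cite[Proposition 6.2]{Co16}}]\label{lem:twist}
Let $\g$ be basic, and let $L=L(\la)$ have projective cover $P$ in $\OO$.
\begin{enumerate}
\item If $L$ is $s$-finite, then $\Tw_sL=0$.
\item If $\langle\la,\alpha^\vee\rangle\notin\Z$, then $\Tw_sL$ is simple.
\item If $L$ is $s$-free and $\langle\la,\alpha^\vee\rangle\in\Z$, then $\Tw_sL$ has simple top $L$. Its radical, the Jantzen middle, is the largest $s$-finite quotient of $\Rad P$.
\end{enumerate}
\end{lem}

\subsection{Nearby cycles}\label{sub:nearby}
Let $D$ be the Weyl algebra of $\C^N$ and let $A=\C[t]_{(t)}$. Let $P=Dm$ be a simple regular holonomic $D$-module on which a polynomial $g$ acts injectively. Consider the $D\otimes A$-modules
\[
\mathcal Q=(P[g^{-1}]\otimes A)\,g^t,\qquad \mathcal Q_!=(D\otimes A)\,g^{t+k}m\quad(k\gg0).
\]
The submodule $\mathcal Q_!$ does not depend on $k$. The quotient $\Psi=\mathcal Q/\mathcal Q_!$ is the module of unipotent nearby cycles of $P$ along $g$. On it $t$ acts as a nonzero scalar times the logarithm of the monodromy; see \cite{Be87} and \cite[\S4]{BB93}.

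The next theorem is part of Kashiwara's conjecture. It was proved in \cite{Sa05,Mo07}, and independently in \cite{Dr01} combined with \cite{BK06,Ga07}.

\begin{thm}\label{thm:kashiwara}
The graded pieces of the monodromy filtration of $\Psi$ are semisimple $D$-modules.
\end{thm}

For $i\ge1$, multiplication by $t^{i-1}$ identifies
\begin{equation}\label{eq:primitive}
(\ker t^i+t\Psi)/(\ker t^{i-1}+t\Psi)
\end{equation}
with $(\ker t\cap t^{i-1}\Psi)/(\ker t\cap t^i\Psi)$. The latter is a submodule of the graded piece of degree $1-i$. Hence \eqref{eq:primitive} is semisimple.

\section{Jantzen layers and hyperplane arrangements}\label{sec:layers}

In this section $\g$ is any symmetrizable contragredient Lie superalgebra. We establish the following input for the main theorem.

\begin{prop}\label{prop:layers}
If $y$ is positive, then $Y_i(\la,y)/Y_{i-1}(\la,y)$ is semisimple for all $\la$ and $i$.
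\end{prop}

\subsection{Rational functions}
Let $X=\C^N$ have coordinates $z_1,\dots,z_N$, and put $z_0=0$. An \emph{edge} is a pair $H=\{i<k\}$ in $\{0,\dots,N\}$. We put $\ell_H=z_k-z_i$ and also write $H$ for the hyperplane $\ell_H=0$. Let $Q=\prod_H\ell_H$ and $\mathcal A=\C[z][Q^{-1}]$.

The intersections of these hyperplanes are the subspaces $X_\pi$ indexed by the set partitions $\pi$ of $\{0,\dots,N\}$. For each $\pi$ choose linear coordinates $(u,w)$ on $X$ with $X_\pi=\{u=0\}$. For a forest $S$, put $x_S=\prod_{H\in S}\ell_H^{-1}$. Let $B_\pi$ be the span of the $x_S$ over the forests whose components are the blocks of $\pi$, and let $B=\sum_\pi B_\pi$. The following lemma is a form of the partial fraction decomposition of \cite{BV99}.

\begin{lem}\label{lem:pbw}
The action map $\bigoplus_\pi\C[\partial_u,w]\otimes B_\pi\to\mathcal A$ is injective. In particular $B=\bigoplus_\pi B_\pi$.
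\end{lem}

\begin{proof}
Let $\mathcal A_d$ be the span of the fractions whose denominator is a product of forms $\ell_H$ spanning a space of dimension at most $d$. It is a $D$-submodule, and we put $\mathcal A_{-1}=0$. Let $X_\pi$ have codimension $d$.

We claim that $B_\pi\cap\mathcal A_{d-1}=0$. This is clear for $d=0$. For $d>0$, a nonzero $x\in B_\pi$ has a simple pole along some $H=\{i<k\}$. The residue at $z_k=z_i$ maps $x$ to a nonzero element of a space $B_{\bar\pi}$ of codimension $d-1$, in one variable fewer. It maps $\mathcal A_{d-1}$ into the corresponding $\mathcal A_{d-2}$. The claim follows by induction.

The image of $B_\pi$ in $\mathcal A_d/\mathcal A_{d-1}$ is killed by the $u_i$ and the $\partial_{w_j}$. The modules $D/(\sum Du_i+\sum D\partial_{w_j})\cong\C[\partial_u,w]$ are simple, have only scalar endomorphisms, and are pairwise non-isomorphic as $\pi$ varies. So the sum of the $\C[\partial_u,w]\otimes B_\pi$ over all $\pi$ of codimension $d$ embeds in $\mathcal A_d/\mathcal A_{d-1}$.
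\end{proof}

For $J\subset\{1,\dots,N\}$ we use the subscript $J$ for the partition consisting of the block $J\cup\{0\}$ and singletons. For an ordering $\sigma=(\sigma_1,\dots,\sigma_m)$ of $J$, set $\sigma_{m+1}=0$ and
\[
x_\sigma=\prod_{p=1}^m\frac1{z_{\sigma_p}-z_{\sigma_{p+1}}},\qquad x^\circ_\sigma=\prod_{p=1}^{m-1}\frac1{z_{\sigma_p}-z_{\sigma_{p+1}}}.
\]
Writing $z_{\sigma_p}$ as a telescoping sum gives
\begin{equation}\label{eq:tele}
z_{\sigma_p}x_\sigma=\sum_{q=p}^m x^\circ_{(\sigma_1,\dots,\sigma_q)}\,x_{(\sigma_{q+1},\dots,\sigma_m)}.
\end{equation}
If $\sigma^{(p)}$ is obtained by inserting $i\notin J$ in position $p$, where $1\le p\le m+1$, then
\begin{equation}\label{eq:insert}
x_{\sigma^{(p)}}=\Big(\frac1{z_i-z_{\sigma_p}}-\frac1{z_i-z_{\sigma_{p-1}}}\Big)x_\sigma,
\end{equation}
with the second term omitted for $p=1$.

The $x_\sigma$ form a basis of $B_J$. They span, by \eqref{eq:insert} and induction on removing a leaf from a tree. They are independent by induction as well: by \eqref{eq:tele}, the $B_{J\setminus i}$-component of $z_i\sum c_\sigma x_\sigma$ is
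\begin{equation}\label{eq:component}
\sum_{\sigma_1=i}c_\sigma\, x_{(\sigma_2,\dots,\sigma_m)}.
\end{equation}

\subsection{The $D$-modules}
Fix $\la$, a positive $y$, and a colouring $c:\{1,\dots,N\}\to\{1,\dots,r\}$. For a scalar $\kappa$ define $a_H=a_{ik}=a_{ki}$ by
\[
a_{0k}=\kappa(\la+ty,\alpha_{c(k)}),\qquad a_{ik}=-\kappa(\alpha_{c(i)},\alpha_{c(k)})\quad(i,k\ge1).
\]
Put $\Phi=\prod_H\ell_H^{a_H}$, and consider the $D\otimes R_n$-modules
\[
\mathcal N_n=(\mathcal A\otimes R_n)\Phi\ \supset\ \mathcal P_n=(D\otimes R_n)\Phi.
\]
We choose $\kappa\neq0$ with the following two properties.
\begin{enumerate}
\item[(K1)] For no set of edges is $\sum a_H$ congruent modulo $t$ to a negative integer.
\item[(K2)] For all $n$, the map $\bigoplus_\pi\C[\partial_u,w]\otimes B_\pi\otimes R_n\to\mathcal N_n$, $P\otimes x\mapsto P(x\Phi)$, is injective.
\end{enumerate}
Each condition excludes only countably many $\kappa$. For (K2) it suffices to treat $n=1$. The restriction of the map to a finite-dimensional subspace then depends polynomially on $\kappa$, and it is injective at $\kappa=0$ by Lemma \ref{lem:pbw}.

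Define a symmetric tensor
\[
K_\pi(z,z')=\sum_S\Big(\prod_{H\in S}a_H\Big)x_S(z)x_S(z')\ \in B_\pi\otimes B_\pi\otimes R_n,
\]
where $S$ runs over the forests with components $\pi$. Let $V_\pi\subset B_\pi\otimes R_n$ be the $R_n$-span of its contractions with linear functionals in the variable $z'$. Equivalently, $V_\pi$ is spanned by the values of $K_\pi$ at points $z'$ with $Q(z')\ne0$. Put $V=\bigoplus V_\pi$.

Write $\pi'\prec\pi$ if $\pi'$ arises by splitting a block of $\pi$ into two parts $C,C'$, labelled so that $0\notin C$. Let $\xi_{\pi'}\in X_{\pi'}$ be the indicator vector of $C$, and put
\[
b_{\pi'\pi}=\sum_{i\in C,\,k\in C'}\frac{a_{ik}}{z_i-z_k}.
\]
We write $b^J_i$ for this function when $C=\{i\}$ and $C\cup C'=J\cup\{0\}$. For an ordering $\sigma$ of $J$, put $b_\sigma=\prod_p b^{\{\sigma_p,\dots,\sigma_m\}}_{\sigma_p}$.

\begin{lem}\label{lem:V}
Suppose that $X_\pi\neq X$.
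\begin{enumerate}
\item If a linear form $\ell$ vanishes on $X_\pi$, then $\ell V_\pi\subset\bigopl_{\pi'\prec\pi}V_{\pi'}$.
\item $V_\pi=\sum_{\pi'\prec\pi}b_{\pi'\pi}V_{\pi'}$.
\item $V_J$ is spanned by the $b_\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell$ vanish on $X_\pi$ and let $S$ be a forest with components $\pi$. For $H\in S$ let $\xi_H$ be the vector $\xi_{\pi'}$, where $\pi'$ is the partition defined by $S\setminus H$. Then $\ell_H(\xi_H)=\pm1$ and $\ell=\sum_{H\in S}\ell(\xi_H)\ell_H(\xi_H)\ell_H$. Substituting this and collecting terms according to $\pi'$ gives
\begin{equation}\label{eq:star}
\ell(z')K_\pi(z,z')=\sum_{\pi'\prec\pi}\ell(\xi_{\pi'})\,b_{\pi'\pi}(z)\,K_{\pi'}(z,z').
\end{equation}

Exchanging $z$ and $z'$ and evaluating at points $z'$ proves (1). Taking $\ell=\ell_H$ and dividing by $\ell(z')$ proves the inclusion $\subset$ in (2). For the other inclusion, choose $\ell$ with $\ell(\xi_{\pi'})\ne0$, and contract \eqref{eq:star} with functionals that vanish on all summands of $B$ other than $B_{\pi'}$.

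Finally, expand $K_J$ in the basis $x_\sigma(z')$. Take $\ell=z_i$ in \eqref{eq:star} and compare $B_{J\setminus i}$-components using \eqref{eq:component}. By induction we get $K_J=\sum_\sigma b_\sigma(z)x_\sigma(z')$, which proves (3).
\end{proof}

Let $Q_\pi$ be the product of the $\ell_H$ that do not vanish on $X_\pi$.

\begin{lem}\label{lem:key}
Let $\mathcal P\subset\mathcal N_n$ be a $D\otimes R_n$-submodule and let $x\in B_\pi\otimes R_n$. If $Q_\pi^kx\Phi\in\mathcal P$ for some $k$, then $x\Phi\in\mathcal P$.
\end{lem}

\begin{proof}
Suppose not. Let $\mathfrak p\subset\C[z]$ be a minimal prime in the support of the class of $x\Phi$ in $\mathcal N_n/\mathcal P$, and put $\Lambda=\C[z]_{\mathfrak p}$. Let $X_\varrho=\{u_1=\dots=u_d=0\}$ be the intersection of all $H$ with $\ell_H\in\mathfrak p$. Since $Q_\pi\in\mathfrak p$, we have $X_\pi\not\subset X_\varrho$.

For a forest $S$ with components $\pi$, let $S'$ be the set of its edges $H$ with $H\supset X_\varrho$. Then $x_S$ equals $x_{S'}$ times a unit of $\Lambda$. Moreover $|S'|<d$, because $X_\pi\not\subset X_\varrho$. Let $E\subset(\mathcal N_n/\mathcal P)_{\mathfrak p}$ be the $\Lambda\otimes R_n$-module generated by the classes of the $x_{S'}\Phi$. It is finitely generated over $\Lambda$.

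Put $\theta=\sum u_i\partial_{u_i}$ and $a_\varrho=\sum_{H\supset X_\varrho}a_H$. Then
\begin{equation}\label{eq:euler}
\partial_{w_j}(x_{S'}\Phi)\in(\Lambda\otimes R_n)x_{S'}\Phi,\qquad
(\theta-a_\varrho+|S'|)(x_{S'}\Phi)\in\sum_i u_i(\Lambda\otimes R_n)x_{S'}\Phi.
\end{equation}
So $E$ is stable under $\theta$ and the $\partial_{w_j}$. The same holds for the submodule $E_0$ of elements killed by a power of $\mathfrak p$. It is nonzero, since it contains the class of $x\Phi$.

The annihilator of $E_0$ is stable under the $\partial_{w_j}$, hence so is its radical $\mathfrak p\Lambda$. As $\mathfrak p$ contains the $u_i$, this forces $\mathfrak p=(u_1,\dots,u_d)$. By the Artin--Rees lemma, $E_0$ embeds in $E/\mathfrak p^mE$ for large $m$. This is a finite-dimensional space over $\C(w)$. By \eqref{eq:euler}, the eigenvalues of $\theta$ on it lie in $a_\varrho|_{t=0}+\Z_{>-d}$.

On the other hand, $E_0$ contains a nonzero element killed by all $u_i$, and $\theta=\sum\partial_{u_i}u_i-d$ acts on that element by $-d$. This contradicts (K1).
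\end{proof}

\begin{prop}\label{prop:lattice}
We have $\mathcal P_n\cap(B\otimes R_n)\Phi=V\Phi$.
\end{prop}

\begin{proof}
We first show $V_\pi\Phi\subset\mathcal P_n$ by induction on the codimension of $X_\pi$, the case $X_\pi=X$ being trivial. Let $\pi'\prec\pi$ and $x\in V_{\pi'}$. The function $x$ is constant along $X_{\pi'}$. Hence the derivative of $x\Phi$ along $\xi_{\pi'}$ is
\[
\Big(b_{\pi'\pi}+\sum_{H\not\supset X_\pi}a_H\ell_H(\xi_{\pi'})\ell_H^{-1}\Big)x\Phi.
\]
It follows that $Q_\pi b_{\pi'\pi}x\Phi\in\mathcal P_n$. By Lemma \ref{lem:key}, $b_{\pi'\pi}x\Phi\in\mathcal P_n$. Now apply Lemma \ref{lem:V}(2).

Conversely, let $x\in V_\pi$. Then $u_ix\in V$ by Lemma \ref{lem:V}(1). Also $\partial_{w_j}(x\Phi)$ is a linear combination of the $b_{\pi\pi''}x\Phi$ with $\pi\prec\pi''$, so it lies in $V\Phi$ by Lemma \ref{lem:V}(2). An element of $D$ of total degree at most $m$ is an element of $\C[\partial_u,w]$ plus a sum of terms $Pu_i$ and $P\partial_{w_j}$ with $P$ of degree less than $m$. Induction on $m$ gives
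\[
\mathcal P_n\subset D\,V\Phi\subset\sum_\pi\C[\partial_u,w]V_\pi\Phi .
\]
The remaining inclusion now follows from (K2).
\end{proof}

Multiplication by $t^i$ identifies $\mathcal N_1$ with $t^i\mathcal N_{i+1}$. We put
\[
\mathcal Y_i=\{\eta\in\mathcal N_1\mid t^i\eta\in\mathcal P_{i+1}\},\qquad
B_\pi^{(i)}=\{x\in B_\pi\mid t^ix\in V_\pi\subset B_\pi\otimes R_{i+1}\}.
\]
By Proposition \ref{prop:lattice},
\begin{equation}\label{eq:Bi}
\mathcal Y_i\cap B\Phi=\bigoplus_\pi B^{(i)}_\pi\Phi.
\end{equation}

\begin{lem}\label{lem:Dss}
For $i\ge1$ the $D$-module $\mathcal Y_i/\mathcal Y_{i-1}$ is semisimple.
\end{lem}

\begin{proof}
Lemma \ref{lem:key} with $X_\pi=X$ shows that $\mathcal P_n=(D\otimes R_n)Q^k\Phi$ for all $k\geq 0$. Every nonzero submodule of $\mathcal N_1$ contains some $Q^k\Phi$. So $P=\mathcal P_1$ is simple, and it is regular holonomic.

Let $g=\prod_kz_k^{(y,\alpha_{c(k)})}$. This is a polynomial because $y$ is positive, and $\Phi=\Phi|_{t=0}\,g^{\kappa t}$. Form $\mathcal Q_!\subset\mathcal Q$ as in Section \ref{sub:nearby}, with $\kappa t$ in place of $t$. Then $\mathcal Q/t^n\mathcal Q$ is a submodule of $\mathcal N_n$. The image of $\mathcal Q_!$ in it is $(D\otimes R_n)g^k\Phi=\mathcal P_n$, since $g$ divides a power of $Q$.

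Therefore $\mathcal Y_i\subset\mathcal Q/t\mathcal Q$ and $\mathcal Y_i/\mathcal Y_0=(\ker t^i+t\Psi)/t\Psi$. So $\mathcal Y_i/\mathcal Y_{i-1}$ is the semisimple module \eqref{eq:primitive}.
\end{proof}

\subsection{Dual Verma modules as rational functions}
For $J\subset\{1,\dots,N\}$ put $\nu_J=\sum_{k\in J}\alpha_{c(k)}$. For an ordering $\sigma$ of $J$, let $\sgn(\sigma)$ be the sign of the permutation that sorts its entries of odd colour. For $\varphi\in\bN/t^n\bN$ of weight $\la+ty-\nu_J$, define
\[
\Xi^J(\varphi)=\sum_\sigma\sgn(\sigma)\,\varphi(f_{c(\sigma_1)}\cdots f_{c(\sigma_m)}v)\,x_\sigma\ \in B_J\otimes R_n.
\]
The map $\Xi^J$ is injective, because the $x_\sigma$ are independent. We claim that
\begin{equation}\label{eq:faction}
\kappa\,\Xi^J(f_j\psi)=\sum_{i\in J,\ c(i)=j}\varepsilon_i\,b^J_i\;\Xi^{J\setminus i}(\psi).
\end{equation}
Here $\varepsilon_i=\sgn(i,\sigma)/\sgn(\sigma)$, which does not depend on the ordering $\sigma$ of $J\setminus i$.

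To see this, use $(f_j\psi)(m)=\psi(e_jm)$ and move $e_j$ to the right. For fixed $i$ and a fixed ordering $\sigma$ of $J\setminus i$, the coefficient of $\varepsilon_i\sgn(\sigma)\psi(f_{c(\sigma_1)}f_{c(\sigma_2)}\cdots v)$ in $\Xi^J(f_j\psi)$ is
\[
\sum_p\Big(\la+ty-\sum_{q\ge p}\alpha_{c(\sigma_q)},\ \alpha_j\Big)x_{\sigma^{(p)}}.
\]
By \eqref{eq:insert} this sum telescopes to $\kappa^{-1}b_i^Jx_\sigma$, as required.

\begin{lem}\label{lem:dict}
Let $\varphi\in M(\la)^\vee$ have weight $\la-\nu_J$. Then $\varphi\in Y_i$ if and only if $\Xi^J(\varphi)\in B_J^{(i)}$.
\end{lem}

\begin{proof}
It suffices to show that $\varphi\in\bN/t^n\bN$ lies in the image of $\bM$ if and only if $\Xi^J(\varphi)\in V_J$. Let $v^*\in\bN$ be the image of $v$. Iterating \eqref{eq:faction} gives
\begin{equation}\label{eq:words}
\kappa^m\,\Xi^J(f_{j_1}\cdots f_{j_m}v^*)=\sum_{\sigma:\ c(\sigma_p)=j_p\ \text{for all }p}\sgn(\sigma)\,b_\sigma .
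\end{equation}
With Lemma \ref{lem:V}(3), this proves one direction.

The colour-preserving permutations of $J$ act on $B_J$, permuting the $x_\sigma$ and the $b_\sigma$. The function $\Xi^J(\varphi)$ transforms by the character $\chi$ given by the sign on the points of odd colour. The projection of each $b_\sigma$ onto the $\chi$-isotypic part is a multiple of an expression \eqref{eq:words}. So if $\Xi^J(\varphi)\in V_J$, then $\Xi^J(\varphi)=\Xi^J(\varphi')$ for some $\varphi'$ in the image of $\bM$, and $\varphi=\varphi'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layers}]
Let $i\ge1$ and $G=Y_i/Y_{i-1}$. Let $G^{\n_+}$ be the space of singular vectors. It suffices to show that $G^{\n_+}\cap\n_-G=0$. Indeed, these two subspaces are each other's orthogonal for the contravariant form, so they are then complementary and $G^{\n_+}$ generates $G$. A singular weight vector generates a simple module, since a proper nonzero submodule would contain a singular vector lying in $\n_-G$.

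So let $\varphi=\sum_jf_j\psi_j$ be a weight vector, with $\psi_j\in Y_i$ and $\n_+\varphi\subset Y_{i-1}$. We must show that $\varphi\in Y_{i-1}$. Choose $N$ and $c$ such that $\varphi$ has weight $\la-\nu_I$, where $I=\{1,\dots,N\}$. Put $x=\Xi^I(\varphi)\in B_I^{(i)}$, and let $p$ be the class of $x\Phi$ in $\mathcal G=\mathcal Y_i/\mathcal Y_{i-1}$.

\emph{The class $p$ is a sum of derivatives.} We have $b_k^I\Phi=\partial_{z_k}\Phi$, and $\Xi^{I\setminus k}(\psi_{c(k)})$ does not involve $z_k$. So \eqref{eq:faction} gives
\[
\kappa\,x\Phi=\sum_k\varepsilon_k\,\partial_{z_k}\big(\Xi^{I\setminus k}(\psi_{c(k)})\Phi\big).
\]
By Lemma \ref{lem:dict} and \eqref{eq:Bi}, it follows that $p\in\sum_k\partial_{z_k}\mathcal G$.

\emph{The class $p$ is killed by every $z_k$.} By \eqref{eq:tele}, $z_kx=\sum_Cx_C$, the sum being over the subsets $C\subset I$ that contain $k$. Here
\[
x_C=\sum_{\sigma\text{ an ordering of }C}\pm\,x_\sigma^\circ\;\Xi^{I\setminus C}\big(e_{c(\sigma_{|C|})}\cdots e_{c(\sigma_1)}\varphi\big).
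\]
This lies in $B_\pi$, where $\pi$ has the two blocks $C$ and $(I\setminus C)\cup\{0\}$.

The space $B_\pi$ factors as $B^\circ\otimes B_{I\setminus C}$, where $B^\circ$ is spanned by the $x_S$ for the trees $S$ on $C$. The tensor $K_\pi$ factors accordingly, and its first factor does not involve $t$. So there is a subspace $V^\circ\subset B^\circ$ with $B^{(j)}_\pi=V^\circ\otimes B^{(j)}_{I\setminus C}$ for all $j$.

Since $z_kx\Phi\in\mathcal Y_i$, \eqref{eq:Bi} gives $x_C\in V^\circ\otimes B_{I\setminus C}$. Since $\n_+\varphi\subset Y_{i-1}$, Lemma \ref{lem:dict} gives $x_C\in B^\circ\otimes B^{(i-1)}_{I\setminus C}$. Hence $x_C\in B_\pi^{(i-1)}$ for all $C$, and $z_kp=0$.

If $p\ne0$, then $Dp=\C[\partial_z]p$ is a copy of the delta module at the origin. By Lemma \ref{lem:Dss} it is a direct summand of $\mathcal G$. Projecting onto it gives $p\in\sum_k\partial_{z_k}\C[\partial_z]p$, which is false. So $p=0$, and $\varphi\in Y_{i-1}$ by \eqref{eq:Bi} and Lemma \ref{lem:dict}.
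\end{proof}

\section{Semisimplicity of Jantzen middles}\label{sec:middle}

The following is our main theorem.

\begin{thm}\label{thm:main}
Let $\g$ be a symmetrizable contragredient Lie superalgebra, and let $\gamma$ and $s$ be as in Section \ref{sub:middle}. For every $s$-free simple module $L=L(\la)$, the module $U_s(L)$ is a direct sum of simple highest weight modules.
\end{thm}

We may assume that $\langle\la,\alpha^\vee\rangle\in\Z$. We prepare the proof in two subsections.

\subsection{Two deformations in one localization}
For a weight $\xi$ put $\mathsf n(\xi)=2(\xi+\rho,\gamma)/(\gamma,\gamma)$. Let $w$ be the generator of a localized Verma module of highest weight $\xi$. For all $j\in\Z$ we have
\begin{equation}\label{eq:rankone}
e_\gamma f_\gamma^jw=\tfrac{(\gamma,\gamma)}2\,k_j\,f_\gamma^{j-1}w,\qquad
k_j=\begin{cases}j(\mathsf n(\xi)-j)&\gamma\text{ even},\\ -j&\gamma\text{ odd},\ j\text{ even},\\ \mathsf n(\xi)-j&\gamma\text{ odd},\ j\text{ odd}.\end{cases}
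\end{equation}
The number $n=-\mathsf n(\la)$ is an integer, and it is odd if $\gamma$ is odd. Since $L$ is $s$-free, \eqref{eq:rankone} shows that $n\ge0$. Put $\mu=\la+n\gamma$, so that $\mathsf n(\mu)=n$. Let $d=0$ if $n=0$, and $d=1$ otherwise.

Choose a positive $y'$. Put $y=s(y')$ and $\tau=t\langle y,\alpha^\vee\rangle\in tR^\times$. We use the notation $\bM,\bN,Y_i$ of Section \ref{sub:jantzen} for the pair $(\la,y)$, and $\bM',\bN',Y'_i$ for the pair $(\mu,y')$. Note that $y$ is not positive.

Following \cite{Ma00}, the formula
\[
u\mapsto f^{-\tau}uf^{\tau}=\sum_{i\ge0}\binom{-\tau}{i}(\ad f)^i(u)f^{-i}
\]
defines an automorphism of $R\otimes U(\g)_f$. It fixes $f_\gamma$, preserves $R\otimes U(\n_-)_f$, and is the identity modulo $t$. Twisting by it gives a \emph{new} action on $\mathbf V=K\otimes_R\bM_f$, under which a vector $m$ behaves like $f^\tau m$. We call the original action \emph{old}. The two actions have the same $R\otimes U(\g)_f$-submodules.

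Let $v'=f_\gamma^{-n}v$. For the new action it has weight $\mu+ty'$. It is killed by the $e_i\neq e_\gamma$, since these supercommute with $f_\gamma$. It is also killed by $e_\gamma$. Indeed, \eqref{eq:rankone} is polynomial in the exponent of $f$, and the total exponent of $f_\gamma$ in $f^\tau f_\gamma^{-n}$ is $\mathsf n(\la+ty)$.

The module $\bM_f$ is free over $R\otimes U(\n_-)_f$ on $v'$. So we may identify $\bM'$ with the submodule generated by $v'$ under the new action, and then
\[
\bM'_f=\bM_f\subset\mathbf V.
\]

Since $\bM'_K$ is simple, $\mathbf V$ is a simple module over $K\otimes U(\g)_f$. Hence every nonzero submodule of $\bM_K$ contains some $f^kv$, and therefore $v$, by \eqref{eq:rankone}. So $\bM_K$ is simple too, and both $\bN$ and $\bN'$ lie in $\mathbf V$.

\begin{lem}\label{lem:lattices}
\begin{enumerate}
\item $t^d\bN'\subset\bN_f$.
\item $\bN_f\cap\bM'_K\subset\bN'$.
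\item An element of $\bM_f$ that is killed by $e$ for the new action lies in $\bM'$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:rankone}, the norm of $f_\gamma^jv$ in $\bM$ is a unit for all $j\ge0$. The norm of $f_\gamma^jv'$ in $\bM'$ lies in $t^dR^\times$ for all $j\ge n$. Therefore
\[
\bN_f\cap Kv'=Rv',\qquad t^d\bN'_f\cap Kv=Rv.
\]
Both $\bN_f$ and $\bN'_f$ are stable under both actions. Applying \eqref{eq:largest} to $\bM'$ gives (2). Applying it to $\bM$ gives $t^d\bN_f'\cap\bM_K\subset\bN$, and (1) follows by localizing.

For (3), let $\mathfrak u$ be the sum of the negative root spaces whose root is not a multiple of $\gamma$. As an $\mathfrak{sl}_2$-module,
\[
\bM'_f/\bM'\cong U(\mathfrak u)\otimes\big(R[f_\gamma^{\pm1}]v'/R[f_\gamma]v'\big).
\]
The element $e$ acts locally nilpotently on the first factor. It acts injectively on the second, by \eqref{eq:rankone}. So it acts injectively on the tensor product.
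\end{proof}

\subsection{Three semisimple modules}
The socle $L$ of $M(\la)^\vee$ is essential and $s$-free, so $M(\la)^\vee$ embeds in
\[
E=\bN_f/t\bN_f=(M(\la)^\vee)_f.
\]
We write $m\mapsto\overline m$ for the reduction $\bN_f\to E$. It is a homomorphism for both actions, and it maps $\bM$ onto $L$ and $\bM_f$ onto $L_f$. By Lemma \ref{lem:lattices}(1) there is a homomorphism
\[
q:M(\mu)^\vee=\bN'/t\bN'\to E,\qquad \eta\bmod t\mapsto\overline{t^d\eta}.
\]
We define three submodules of $E$ containing $L$:
\[
E_1=Y_1,\qquad E_2=\overline{\bM'},\qquad E_3=L+q(Y'_{d+1}).
\]

\begin{lem}\label{lem:three}
The modules $E_1/L$, $E_2/L$ and $E_3/L$ are semisimple.
\end{lem}

\begin{proof}
For $E_1/L$ this follows from Lemma \ref{lem:linear} and Proposition \ref{prop:layers}.

If $d=0$, then $E_2=L=q(Y_0')$. If $d=1$, then $q(Y'_0)=\overline{t\bM'}=0$, so $q(Y_1')$ is semisimple by Proposition \ref{prop:layers}. It lies in $L_f$, whose socle is $L$. Hence $q(Y_1')\subset L$. But $q(Y'_1)=\overline{\bM'\cap t\bN'}$ is the image of $\Rad M(\mu)$ in $E_2$. So $E_2/L$ is a quotient of $L(\mu)$.

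In both cases $q(Y'_d)\subset L$. Thus $E_3/L$ is a quotient of $Y'_{d+1}/Y'_d$, which is semisimple by Proposition \ref{prop:layers}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We show that $U_s(L)\subset(E_1+E_2+E_3)/L$. The theorem then follows from Lemma \ref{lem:three}.

Let $\Omega$ be the Casimir element of $\mathfrak{sl}_2$, normalized to act by $m(m+2)$ on a singular vector of $\alpha^\vee$-weight $m$. It acts locally finitely on any weight module on which $e$ is locally nilpotent. Let $m\in\Z_{\ge0}$, and consider the generalized eigenspace for $m(m+2)$ in such a module. Its $e$-singular vectors have weight $m$ or $-m-2$. So it has no weight above $m$, and $e$ is injective on its weights strictly between $-m-2$ and $m$.

The $s$-finite module $U_s(L)$ is generated by $e$-singular weight vectors. Take one, of $\alpha^\vee$-weight $m\ge0$. The element $e$ is locally nilpotent on the preimage of $U_s(L)$ in $L_f$. So we can lift our vector to a weight vector $\varphi\in L_f$ in the generalized eigenspace for $m(m+2)$. Then $e\varphi=0$. The vector $x=f^{m+1}\varphi$ lies in $L$ and satisfies $ex=0$. It suffices to prove that $\varphi\in E_1+E_2+E_3$.

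The weight spaces of $\bM$ are free of finite rank over the complete ring $R$. So the generalized eigenspace in $M(\la)$ lifts to an $\mathfrak{sl}_2$-stable direct summand $\bM_{[m]}$ of $\bM$, for the old action. Lift $x$ to a weight vector $\tilde x\in\bM_{[m]}$. It has $\alpha^\vee$-weight $-m-2+\tau$. Put
\[
k=e^{m+1}\tilde x.
\]
Then $ek=0$, as $\bM_{[m]}$ has no weight above $m+\tau$. Also $\overline k=e^{m+1}x=0$. So $k=t\psi$ with $\psi\in\bN$ and $\overline\psi\in E_1$, and the class of $k$ in $M(\la)$ lies in $\Rad M(\la)$.

Since $k$ is $e$-singular of weight $m+\tau$,
\[
e^{m+1}f^{m+1}k=(m+1)!\,\tau(\tau+1)\cdots(\tau+m)\,k=t\,a\,k
\]
for some $a\in R^\times$. Hence $z=f^{m+1}k-ta\tilde x\in\bM_{[m]}$ is killed by $e^{m+1}$. As $e$ is injective on the intermediate weights, $ez=0$. Now set
\begin{equation}\label{eq:zeta}
\vartheta=t^{-1}f^{-m-1}z=\psi-af^{-m-1}\tilde x\in\bN_f,\qquad\text{so that}\qquad \overline\vartheta=\overline\psi-a(0)\varphi.
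\end{equation}
It remains to show that $\overline\vartheta\in E_2+E_3$.

We have $ef^jz=j(\tau-m-1-j)f^{j-1}z$, and the coefficient vanishes at $j=\tau-m-1$. So $t\vartheta=f^{-m-1}z\in\bM_f$ is killed by $e$ for the new action. Parts (3) and (2) of Lemma \ref{lem:lattices} give
\[
t\vartheta\in\bM',\qquad\vartheta\in\bN'.
\]
Thus the class of $\vartheta$ in $M(\mu)^\vee$ lies in $Y_1'$. If $d=0$, this gives $\overline\vartheta\in q(Y_1')\subset E_3$.

Suppose that $d=1$. Inside $\bM_f/t\bM_f$ we have $M(\la)\subset\Rad M(\mu)$, since $v=f_\gamma^nv'$. By \eqref{eq:zeta}, the class of $t\vartheta$ in $M(\mu)$ equals the class of $k$. So it lies in $\Rad M(\la)$. Consider the homomorphism
\[
\Rad M(\mu)=(\bM'\cap t\bN')/t\bM'\longrightarrow Y_1'/Y_0',\qquad t\eta\mapsto\eta .
\]
Its target is semisimple by Proposition \ref{prop:layers}, so its restriction to $M(\la)$ kills $\Rad M(\la)$. Hence the class of $\vartheta$ lies in $Y_0'$, that is,
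\[
\vartheta=\xi+t\eta\qquad\text{with }\xi\in\bM',\ \eta\in\bN'.
\]
Then $t^2\eta=t\vartheta-t\xi\in\bM'$, so the class of $\eta$ lies in $Y_2'$. We conclude that $\overline\vartheta=\overline\xi+q(\eta)\in E_2+E_3$. \qed

\begin{cor}\label{cor:middle}
Let $\g$ be a basic Lie superalgebra, let $\alpha\in\Pi_{\bar0}$ and $s=s_\alpha$. Let $L=L(\la)$ be $s$-free with $\langle\la,\alpha^\vee\rangle\in\Z$. Then the Jantzen middle is semisimple, and
\[
\Rad\Tw_sL\;\cong\; U_s(L)\;\cong\bigoplus_{L'\text{ simple, }s\text{-finite}}L'^{\,\oplus\dim\Ext^1_\OO(L,L')}.
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:twist}(3), $\Rad\Tw_sL$ is the largest $s$-finite submodule of $\Tw_sL$. So it is a twist of $U_s(L)$ by an automorphism, and it is semisimple by Theorem \ref{thm:main}.

Let $L'$ be simple and $s$-finite. The same lemma gives
\[
\Hom(\Rad\Tw_sL,L')=\Hom(\Rad P,L')=\Ext^1_\OO(L,L').
\]
Since $L'_f=0$, both $\Hom(L',L_f)$ and $\Ext^1(L',L_f)$ vanish in the category of weight modules. Hence $\Hom(L',U_s(L))=\Ext^1_\OO(L',L)$. The two $\Ext^1$-groups have the same dimension by duality.
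\end{proof}

\section{Zuckerman functors and $W$-graphs}\label{sec:zuck}

From now on $\g$ is basic.

\subsection{Derived Zuckerman functors}
For a set $I$ of simple reflections, let $\mathfrak l\supset\h$ be the corresponding Levi subalgebra of $\g_{\bar0}$. Call a weight module \emph{$I$-finite} if it is locally finite over $\mathfrak l$. Equivalently, it is $s$-finite for all $s\in I$. Let $\Gamma_I$ be the functor from weight modules to $I$-finite modules that takes the largest $I$-finite submodule.

Its derived functors commute with restriction to $\mathfrak l$ and with tensoring by locally finite modules. We use the following standard consequences; see \cite{EW80,San99}.
\begin{enumerate}
\item[(Z1)] If $M$ is $I$-finite, then $R^i\Gamma_I(M)\cong M\otimes H^i(\mathfrak l,\h)$.
\item[(Z2)] $R^i\Gamma_I=0$ for $i>\dim\mathfrak l/\h$.
\item[(Z3)] $R^2\Gamma_s(M)$ is the largest $s$-finite quotient of $M$.
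\end{enumerate}

\begin{thm}\label{thm:zuck}
For every simple $L\in\OO$, every $I$ and every $i$, the module $R^i\Gamma_I(L)$ is a finite direct sum of simple modules in $\OO$. If $s\in I$ and $L$ is $s$-free, then
\begin{equation}\label{eq:zuck}
R^i\Gamma_I(U_s(L))\cong R^{i+1}\Gamma_I(L)\oplus R^{i-1}\Gamma_I(L).
\end{equation}
\end{thm}

\begin{proof}
Let $L$ be $s$-free and put $U=U_s(L)$. Localization is exact, so $L_f$ has an injective resolution by weight modules on which $f$ is invertible. Hence $R\Gamma_s(L_f)=0$, and $R^1\Gamma_s(L)=\Gamma_s(L_f/L)=U$. With (Z2) and (Z3) this gives $R\Gamma_s(L)\cong U[-1]$.

Let $\iota$ be the inclusion of $s$-finite modules into weight modules. It is exact and left adjoint to $\Gamma_s$. By the triangle identity, the unit $R\Gamma_s(L)\to R\Gamma_s\,\iota\, R\Gamma_s(L)$ is a split monomorphism. By (Z1) we get $R\Gamma_s(\iota U)\cong U\oplus U[-2]$ in the derived category of $s$-finite modules. This can be rewritten as
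\[
R\Gamma_s(\iota U)\cong R\Gamma_s(L)[1]\oplus R\Gamma_s(L)[-1].
\]
Since $\Gamma_s$ preserves injectives, $R\Gamma_I$ factors through $R\Gamma_s$ for $s\in I$. This proves \eqref{eq:zuck}.

We prove the first assertion by induction on $i$, for all $L$ at once. It is clear for $i=0$, and it follows from (Z1) if $L$ is $I$-finite. Otherwise $L$ is $s$-free for some $s\in I$. Then $R^{i+1}\Gamma_I(L)$ is a direct summand of $R^i\Gamma_I(U)$, and $U$ is a finite direct sum of simple modules in $\OO$ by Corollary \ref{cor:middle}.
\end{proof}

\subsection{The $W$-graph}
Call $\la$ \emph{integral} if $\langle\la,\alpha^\vee\rangle\in\Z$ for all $\alpha\in\Pi_{\bar0}$. Let $\mathbb M$ be the free $\Z[v^{\pm1}]$-module on the classes $[L(\la)]$ with $\la$ integral. From now on $v$ is an indeterminate, and $\delta=v+v^{-1}$. For a simple reflection $s$ define
\[
C_s[L]=\begin{cases}\delta\,[L]&\text{if $L$ is $s$-finite},\\[2pt]
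\sum_{L'\ s\text{-finite}}\dim\Ext^1_\OO(L,L')\,[L']&\text{if $L$ is $s$-free}.\end{cases}
\]
In the second case $C_s[L]=[U_s(L)]$, by Corollary \ref{cor:middle}.

\begin{thm}\label{thm:wgraph}
The operators $C_s$ satisfy the relations of the Kazhdan--Lusztig generators of the Hecke algebra of $W$. In other words, the simple modules of integral weight, with labels $\{s\mid L\text{ is $s$-finite}\}$ and edge weights $\dim\Ext^1_\OO(L,L')$, form a $W$-graph in the sense of \cite{KL79}.
\end{thm}

\begin{proof}
Clearly $C_s^2=\delta C_s$. Let $I=\{s,s'\}$, with $ss'$ of order $m\geq2$. Put $c_1=C_s$, $c_2=C_{s'}C_s$, and $c_{k+1}=C_{s_k}c_k-c_{k-1}$ for $k\ge2$, where $s_k=s$ for even $k$ and $s_k=s'$ for odd $k$. Define $c_k'$ by exchanging $s$ and $s'$. The braid relation is equivalent to $c_m=c_m'$.

Let $\mathbb M_s$ and $\mathbb M_I$ be the spans of the $s$-finite and of the $I$-finite simple modules. The submodule $\mathbb M_I$ is stable under $C_s$ and $C_{s'}$.

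First put $v=-1$. Then $1+C_s$ is the action of the derived twisting functor on the Grothendieck group. This functor commutes with restriction to $\g_{\bar0}$ \cite[\S5]{CM16}, where it permutes the classes of Verma modules by the dot action \cite{AS03}. Restriction is injective on Grothendieck groups, so the operators $1+C_s$ define an action of $W$. Hence at $v=-1$ we have $c_m=c'_m$, and the image of $c_m$ lies in $\mathbb M_s\cap\mathbb M_{s'}=\mathbb M_I$.

Now let $v$ be generic. The operator $C_{s'}$ maps $\mathbb M_s/\mathbb M_I$ to $\mathbb M_{s'}/\mathbb M_I$ by an integer matrix, and likewise with $s$ and $s'$ exchanged. So modulo $\mathbb M_I$ we have $c_m=pC_s$, where $p$ is an integer matrix defined on $\mathbb M_s/\mathbb M_I$. At $v=-1$ the operator $C_s$ acts on this space by $-2$, and $c_m$ acts by zero. Therefore $p=0$. Thus $c_m\mathbb M\subset\mathbb M_I$, and similarly $c_m'\mathbb M\subset\mathbb M_I$.

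Define $\Pi:\mathbb M\to\mathbb M_I$ by $\Pi[L]=\sum_iv^i[R^i\Gamma_I(L)]$. By \eqref{eq:zuck}, $\Pi C_s=\Pi C_{s'}=\delta\Pi$, and so $\Pi(c_m-c_m')=0$. By (Z1), $\Pi$ acts on $\mathbb M_I$ as multiplication by a nonzero polynomial. Hence $c_m=c_m'$.
\end{proof}

\section{Primitive spectrum of basic Lie superalgebras}\label{sec:prim}

Let $J_\la$ be the annihilator of $L(\la)$ in $U(\g)$. By \cite{Mu92} every primitive ideal is of this form. We recall Coulembier's description of the inclusions.

\begin{thm}[{\cite[Theorem 7.2]{Co16}}]\label{thm:coul}
We have $J_\la\subset J_\mu$ if and only if there are weights $\la=\la_0,\la_1,\dots,\la_k=\mu$ such that each $L(\la_{i+1})$ is a composition factor of $\Tw_sL(\la_i)$ for some simple reflection $s$.
\end{thm}

The composition factors in question are now known.

\begin{thm}\label{thm:prim}
Let $\g$ be a basic Lie superalgebra and let $\la,\mu\in\h^*$. Then $J_\la\subset J_\mu$ if and only if there are weights $\la=\la_0,\la_1,\dots,\la_k=\mu$ with the following property. For each $i$ there is $\alpha\in\Pi_{\bar0}$, with reflection $s$, such that one of these conditions holds:
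\begin{enumerate}
\item[(a)] $\langle\la_i,\alpha^\vee\rangle\notin\Z$ and $L(\la_{i+1})\cong\Tw_sL(\la_i)$;
\item[(b)] $L(\la_i)$ is $s$-free, $L(\la_{i+1})$ is $s$-finite, and $\Ext^1_\OO(L(\la_i),L(\la_{i+1}))\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the composition factors of $\Tw_sL(\la_i)$. If $L(\la_i)$ is $s$-finite there are none. If $\langle\la_i,\alpha^\vee\rangle\notin\Z$ there is exactly one, described by (a). In the remaining case they are $L(\la_i)$ itself and, by Corollary \ref{cor:middle}, the modules described by (b).

Condition (b) can hold only in that last case. Indeed, it forces $\la_i-\la_{i+1}$ to lie in the root lattice, and $\langle\la_{i+1},\alpha^\vee\rangle$ is an integer. Now apply Theorem \ref{thm:coul}.
\end{proof}

The steps of type (a) are given explicitly by the star action \cite[Lemma 8.3]{CM16}. For integral weights they do not occur, and the steps of type (b) generate the preorder of the $W$-graph. We obtain the exact counterpart of the classical description.

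\begin{cor}\label{cor:cells}
The map $L(\la)\mapsto J_\la$ induces an isomorphism from the poset of cells of the $W$-graph of Theorem \ref{thm:wgraph} onto the poset of primitive ideals $J_\la$ with $\la$ integral. In particular, the simple modules in $\OO$ with a given such annihilator index a basis of a module over the Hecke algebra of $W$.
\end{cor}

\begin{rem}
We do not give a separate combinatorial rule for the edge weights. They are, however, determined by irreducible characters. By Corollary \ref{cor:middle}, if $L$ is $s$-free and $L'$ is $s$-finite, then $\dim\Ext^1_\OO(L,L')=[\Tw_sL:L']$, and the character of $\Tw_sL$ is computed from that of $L$. So the character formulas of \cite{BW18,CW18,CW19,CCL20a,CCL20b} compute these $\Ext^1$-groups in all the blocks they cover.
\end{rem}

\end{document}
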